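\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\En}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf A short proof of the optimal dimension estimate on semiplanar graphs with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Jost proved that on a semiplanar graph with nonnegative combinatorial curvature, the harmonic functions of growth rate at most $d\geq1$ form a space of dimension at most $Cd$, where $C$ is an absolute constant. We give a short proof in which all the analysis takes place on the graph. We exhaust the graph by layers of faces, apply Green's formula and the Cauchy--Schwarz inequality along the boundary of each layer, and follow the determinant of the Dirichlet energy as Li and Wang did in the continuous setting. The proof needs no volume doubling, no Poincar\'e inequality on balls, no mean value inequality and no extension of functions to the polygonal surface.
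\end{abstract}

\section{Introduction}

This paper concerns polynomial growth harmonic functions on infinite graphs with nonnegative curvature. Its purpose is to give an elementary proof of the main theorem of Hua--Jost \cite{HJ}, the dimension estimate that is linear in the growth rate.

The problem comes from Riemannian geometry. After proving his Liouville theorem \cite{Y1}, Yau conjectured that nonnegative Ricci curvature allows only finitely many linearly independent harmonic functions of a given polynomial growth rate $d$. Colding--Minicozzi \cite{CM2} proved the conjecture, and bounds of the optimal order $d^{n-1}$ on $n$-manifolds were obtained in \cite{CM3,CM4,L1}. Li--Wang \cite{LW3,LW2} found asymptotically sharp estimates for nonnegative sectional curvature and for uniformly elliptic operators by restricting the functions to hypersurfaces. On graphs, finite dimensionality was proved by Delmotte \cite{D1} under the volume doubling property and the Poincar\'e inequality, and by Kleiner \cite{Kl} for groups of polynomial growth.

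We turn to the setting of this paper. Let $G=(V,E,F)$ be a semiplanar graph, that is, a graph drawn on a surface so that its faces are closed disks (see Section \ref{prelim}). We write $\Sec G\geq0$ if the combinatorial curvature
$$\Phi(x)=1-\frac{d_x}{2}+\sum_{\sigma\ni x}\frac{1}{\deg(\sigma)}$$
is nonnegative at every vertex $x$. Here $d_x$ is the degree of $x$, and $\deg(\sigma)$ is the number of sides of the face $\sigma$. A function $u:V\to\mathbb{R}$ is harmonic if $\sum_{y\sim x}(u(y)-u(x))=0$ for all $x\in V$. Fix a vertex $p$, let $d^G$ be the graph distance, and put
$$H^d(G):=\{u\text{ harmonic}\mid |u(x)|\leq C_u(d^G(p,x)+1)^d\text{ for some }C_u\text{ and all }x\}.$$

For $\Sec G\geq0$, Hua--Jost--Liu \cite{HJL} transferred the volume comparison and the Poincar\'e inequality from Alexandrov spaces to $G$ and deduced $\dim H^d(G)\leq Cd^2$. To reach the linear bound, Hua--Jost \cite{HJ} derived a mean value inequality on $G$ from Moser iteration, extended the functions to the polygonal surface by solving a Dirichlet problem for each face, and ran the argument of \cite{L1,CM4} on that surface. Graphs with a face of degree at least $43$ were handled by a separate Liouville theorem from \cite{HJL}. In their work on penny graphs, He--Hua \cite{HH} replaced the Dirichlet problems by piecewise linear interpolation, and pointed out that this also simplifies \cite{HJ}. That is the simplest earlier proof known to us. It keeps the other steps just listed.

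Our starting point is that the boundary of a finite union of faces consists of closed walks, and analysis along a walk needs only the Cauchy--Schwarz inequality. For a finite set of edges $J$, write
$$\En(u;J):=\sum_{xy\in J}(u(x)-u(y))^2.$$
For a finite union of faces $W$, let $I(W)$ be the set of edges both of whose faces lie in $W$. Let $J(W)$ be the set of all other edges with an endpoint on $\partial W$, and let $|\partial W|$ be the number of edges of $\partial W$. The following inequality is our substitute for the mean value inequality.

\begin{theorem}[Energy inequality]\label{EI}
Let $G$ be a semiplanar graph with vertex degrees at most $6$, and let $W$ be a finite union of faces whose boundary has $c$ components. Then for any integer $\ell\geq1$ there is a set $Z$ of at most $|\partial W|/\ell+c$ vertices such that every harmonic function $u$ vanishing on $Z$ satisfies
\begin{equation}\label{EI1}
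\En(u;I(W))\leq4\ell\,\En(u;J(W)).
\end{equation}
\end{theorem}

Thus, on a subspace of controlled codimension, adding one layer of faces to $W$ multiplies the energy by at least $1+\frac1{4\ell}$. For a $k$-dimensional subspace of $H^d(G)$ with $k$ large, this will make the determinant of the energy on $r$ layers grow at least like $r^{ak^2}$, with $a>0$ absolute. The growth condition allows only $O(r^{4dk})$. Comparing the exponents gives the theorem of Hua--Jost, with an explicit constant.

\begin{theorem}\label{MT}
If $G$ is a semiplanar graph with $\Sec G\geq0$, then
$$\dim H^d(G)\leq10^7d\qquad\text{for all real }d\geq1.$$
\end{theorem}

We have not tried to make the constant small. The order in $d$ cannot be improved, since $\dim H^d(\mathbb{Z}^2)=2d+1$ for integer $d$.

Several ideas in the proof are borrowed. The scheme of combining Green's formula with a Poincar\'e inequality on the boundary, and then following the logarithm of the determinant of the Dirichlet form, is due to Li--Wang \cite[Lemma 1 and Theorem 2]{LW2}. Improving a Poincar\'e constant by imposing one linear condition on each small piece is familiar from \cite{CM2,Kl}, and \cite{Kl} also uses determinants. The curvature count for large faces in Lemma \ref{large} is that of Chen--Chen \cite{CC}, also recalled in \cite{HJL}.

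What we add is a way of carrying out this scheme on $G$. First, layers of faces take the place of geodesic balls, and Euler circuits take the place of eigenvalue estimates on spheres. Second, the boundaries of the layers are disjoint, so an upper bound on volume controls their average length, and no comparison between different scales is required. Third, the finitely many large faces are put inside the initial domain, where they affect no constant in the final estimate. Apart from textbook facts, the only result we quote is the Gauss--Bonnet theorem for infinite polygonal surfaces.

\section{Preliminaries and Notations}\label{prelim}

We use the conventions of \cite{HJ}. A \emph{semiplanar graph} $G=(V,E,F)$ is a simple graph embedded in a connected $2$-manifold without boundary, such that every face is a closed disk bounded by finitely many edges, and $3\leq d_x<\infty$, $3\leq\deg(\sigma)<\infty$ for all $x\in V$, $\sigma\in F$. Such a graph is connected. Making each face a regular Euclidean polygon of side length one gives the polygonal surface $S=S(G)$, on which the total angle at a vertex $x$ is $2\pi(1-\Phi(x))$. We write $B_R^G(p)=\{x\in V\mid d^G(p,x)\leq R\}$, and $\sharp$ denotes cardinality.

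If $W$ is a finite union of faces, its boundary $\partial W$ in $S$ is the subgraph formed by the edges lying in exactly one face of $W$. The faces at a vertex are arranged in a cycle, so every vertex of $\partial W$ has positive even degree in $\partial W$.

On a finite graph all harmonic functions are constant. For the rest of this section, $G$ is infinite and $\Sec G\geq0$. From $0\leq\Phi(x)\leq1-d_x/2+d_x/3$ we get $d_x\leq6$. The following is the nonnegatively curved case of the Gauss--Bonnet theorem of DeVos--Mohar \cite{DM}.

\begin{lemma}[\cite{DM}]\label{GB}
The surface $S$ is homeomorphic to a closed surface $M$ with $n$ points removed, $1\leq n<\infty$, and $\sum_{x\in V}\Phi(x)\leq\chi(M)-n$.
\end{lemma}

Since $\chi(M)\leq2$ and $\Phi\geq0$, it follows that
\begin{equation}\label{top}
\sum_{x\in V}\Phi(x)\leq1,\qquad n\leq2,\qquad b_1(S)=1-(\chi(M)-n)\leq1,
\end{equation}
where $b_i$ denotes the $i$-th rational Betti number.

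\begin{lemma}\label{large}
Only finitely many faces have degree greater than $42$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of a face $\sigma$ with $\deg(\sigma)\geq43$, and set
$$a:=\Phi(x)-\frac1{\deg(\sigma)}=1-\frac{d_x}2+\sum_{\tau\ni x,\ \tau\neq\sigma}\frac1{\deg(\tau)}.$$
Then $a\geq-\frac1{43}$. On the other hand, a negative value of $a$ is at most $-\frac1{42}$. Indeed, if $d_x\geq5$, then $a\leq-\frac16$. If $d_x=4$, then $a=0$ or $a\leq-\frac1{12}$. If $d_x=3$, then $a=\frac1i+\frac1j-\frac12$ with integers $3\leq i\leq j$, and the largest negative values for $i=3$, $i=4$ and $i\geq5$ are $-\frac1{42}$, $-\frac1{20}$ and $-\frac1{10}$.

Hence $a\geq0$, and so $\sum_{x\in\sigma}\Phi(x)\geq1$. As each vertex lies on at most six faces, \eqref{top} allows at most six such faces $\sigma$.
\end{proof}

The next lemma comes from Bishop's area bound (see \cite[Chapter 10]{BBI}). We include the argument, which is short for polygonal surfaces.

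\begin{lemma}\label{vol}
For any $R\geq0$, we have $\sharp B_R^G(p)\leq8(R+1)^2$.
\end{lemma}

\begin{proof}
The faces have finitely many shapes, so $S$ is a complete, locally compact length space, and any two points are joined by a shortest path. Such a path cannot pass through a vertex of total angle less than $2\pi$, since it could be shortened there. Removing these vertices leaves a flat surface $S'$. Choose $o\in S'$ within distance $\frac12$ of $p$. The exponential map of $S'$ at $o$ is a local isometry on its domain in $\mathbb{R}^2$, and every point of $S'$ at distance at most $R+1$ from $o$ is the image of a vector of length at most $R+1$. So the ball of radius $R+1$ about $o$ in $S$ has area at most $\pi(R+1)^2$.

At each corner of each face, take the circular sector of radius $\frac12$. These sectors have disjoint interiors. Every vertex carries at least three of them, each of angle at least $\frac\pi3$, so their total area is at least $\frac\pi8$. The sectors at the vertices of $B_R^G(p)$ lie in the above ball, and the lemma follows.
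\end{proof}

We now construct the domains on which the energy will be measured. Put $A:=11000$.

\begin{lemma}\label{exh}
There exist a constant $\rho$ and finite unions of faces $W_0,W_1,\dots$ covering $S$, with boundaries $\Gamma_r:=\partial W_r$, such that
\begin{enumerate}
\item[(i)] $W_r$ lies in the interior of $W_{r+1}$;
\item[(ii)] $\Gamma_r$ has at most three components;
\item[(iii)] the vertices of $\Gamma_r$ belong to $B^G_{21r+\rho}(p)$;
\item[(iv)] $\sum_{s\leq r}|\Gamma_s|\leq Ar^2$ for all large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{large}, there is a connected finite union of faces $\Omega_0$ containing $p$ and all faces of degree greater than $42$. Choose $\rho$ so that its vertices lie in $B^G_\rho(p)$. Let $\Omega_{r+1}$ be the union of all faces meeting $\Omega_r$. These sets are compact and connected, they cover $S$, and each lies in the interior of the next. Every newly added face has at most $42$ sides and shares a vertex with the preceding set. Hence the vertices of $\Omega_r$ lie in $B^G_{21r+\rho}(p)$.

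The set $S\setminus\Omega_r$ has finitely many components, since each is adjacent to an edge of $\Omega_r$. Let $W_r$ be the union of $\Omega_r$ and the precompact components. It is a connected finite union of faces, and $W_r\subset W_{r+1}$. The added components are open, so (i) holds and $\Gamma_r\subset\Omega_r$, which gives (iii).

By (i), the graphs $\Gamma_s$ are pairwise disjoint. Using (iii), $d_x\leq6$ and Lemma \ref{vol}, we find
$$\sum_{s\leq r}|\Gamma_s|\leq3\,\sharp B^G_{21r+\rho}(p)\leq24(21r+\rho+1)^2.$$
This proves (iv), because $24\cdot21^2<A$.

Finally, each component of $S\setminus W_r$ is not precompact, so it contains a punctured neighborhood of one of the $n\leq2$ points removed from $M$. The closure $W'_r$ of $S\setminus W_r$ therefore has at most two components. The subcomplexes $W_r$ and $W'_r$ cover $S$ and intersect in $\Gamma_r$. The Mayer--Vietoris sequence
$$H_1(S)\to H_0(\Gamma_r)\to H_0(W_r)\oplus H_0(W'_r)\to H_0(S)\to0$$
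and \eqref{top} yield $b_0(\Gamma_r)\leq b_1(S)+1+2-1\leq3$, which is (ii).
\end{proof}

\section{Energy Inequality}

In this section, we prove Theorem \ref{EI}. Let $W$ be a finite union of faces, and abbreviate $\Gamma=\partial W$, $I=I(W)$, $J=J(W)$. Note that $J$ contains the edges of $\Gamma$. Sums over $x\in\Gamma$ run over the vertices of $\Gamma$.

\begin{lemma}[Green's formula]\label{green}
Any harmonic function $u$ satisfies
\begin{equation}\label{green1}
\En(u;I)=\sum_{x\in\Gamma}\ \sum_{y:\,xy\in J}u(x)(u(y)-u(x)).
\end{equation}
\end{lemma}

\begin{proof}
We have $\En(u;I)=\sum_{x\in V}u(x)\sum_{y:\,xy\in I}(u(x)-u(y))$. If $x\notin\Gamma$, then all or none of the edges at $x$ belong to $I$, and the inner sum vanishes. If $x\in\Gamma$, then each edge at $x$ belongs to exactly one of $I$ and $J$. By harmonicity, the inner sum is then $\sum_{y:\,xy\in J}(u(y)-u(x))$.
\end{proof}

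\begin{proof}[Proof of Theorem \ref{EI}]
All degrees in $\Gamma$ are even, so each component has an Euler circuit, that is, a closed walk using each of its edges exactly once. Cut these circuits into consecutive walks of at most $\ell$ edges. A circuit with $m$ edges needs $\lceil m/\ell\rceil$ walks, so there are at most $|\Gamma|/\ell+c$ in all. Let $Z$ be the set of their initial vertices.

Suppose that $u$ vanishes on $Z$, and let $T$ be the edge set of one of the walks $x_0,x_1,\dots,x_j$. Since $u(x_0)=0$ and $j\leq\ell$, the Cauchy--Schwarz inequality gives $u(x_i)^2\leq\ell\,\En(u;T)$ for each $i$. Hence $\sum_{i=0}^ju(x_i)^2\leq\ell^2\En(u;T)$. The walks cover the vertices of $\Gamma$ and partition its edges, so
\begin{equation}\label{P1}
\sum_{x\in\Gamma}u(x)^2\leq\ell^2\,\En(u;J).
\end{equation}
In the double sum \eqref{green1}, each vertex $x$ occurs at most six times and each edge at most twice. For harmonic $u$, the Cauchy--Schwarz inequality and \eqref{P1} therefore give
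$$\En(u;I)\leq\Big(6\sum_{x\in\Gamma}u(x)^2\Big)^{1/2}\big(2\,\En(u;J)\big)^{1/2}\leq\sqrt{12}\,\ell\,\En(u;J).\qedhere$$
\end{proof}

\section{Optimal Dimension Estimate}

In this section, we deduce Theorem \ref{MT}. Let $G$ be infinite with $\Sec G\geq0$, let $d\geq1$, and take $W_r$, $\Gamma_r$ from Lemma \ref{exh}. Consider the quadratic forms
$$Q_r(u):=\En(u;I(W_r)).$$
By Lemma \ref{exh}(i), the disjoint sets $I(W_r)$ and $J(W_r)$ are both contained in $I(W_{r+1})$. Thus
\begin{equation}\label{mono}
Q_{r+1}(u)\geq Q_r(u)+\En(u;J(W_r)).
\end{equation}

Let $K\subset H^d(G)$ be a $k$-dimensional space of functions vanishing at $p$. The null spaces of $Q_r|_K$ decrease with $r$. A function in all of them is constant, hence zero. As $K$ is finite dimensional, there is an $r_0$ such that $Q_r|_K$ is positive definite for $r\geq r_0$. Fix a basis $u_1,\dots,u_k$ of $K$, compute determinants in this basis, and define
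$$\delta(r):=\log\det(Q_r|_K),\qquad r\geq r_0.$$
The next two lemmas bound $\delta$ from above and from below. The implied constants in $O(\cdot)$ may depend on $G$, $d$ and the basis.

\begin{lemma}\label{upper}
As $r\to\infty$, we have $\delta(r)\leq4dk\log r+O(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{exh}(iii) and Lemma \ref{vol}, the sum \eqref{green1} for $W=W_r$ and $u=u_i$ has $O(r^2)$ terms, each of size $O(r^{2d})$. Hence $Q_r(u_i)=O(r^{2d+2})=O(r^{4d})$. The claim follows from Hadamard's inequality $\det(Q_r|_K)\leq\prod_iQ_r(u_i)$.
\end{proof}

\begin{lemma}\label{lower}
For any $r\geq r_0$ and any integer $\ell\geq1$,
\begin{equation}\label{lower1}
\delta(r+1)-\delta(r)\geq\frac1{5\ell}\Big(k-3-\frac{|\Gamma_r|}{\ell}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be given by Theorem \ref{EI} for $W=W_r$. By Lemma \ref{exh}(ii), the functions in $K$ that vanish on $Z$ form a subspace of dimension $m\geq k-3-|\Gamma_r|/\ell$. By \eqref{EI1} and \eqref{mono}, we have $Q_{r+1}\geq(1+\frac1{4\ell})Q_r$ on this subspace, and $Q_{r+1}\geq Q_r$ on all of $K$. So the eigenvalues of $Q_{r+1}|_K$ relative to $Q_r|_K$ are all at least $1$, and by the min-max principle at least $m$ of them are at least $1+\frac1{4\ell}$. Their product is the ratio of the two determinants. Therefore
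$$\delta(r+1)-\delta(r)\geq m\log\Big(1+\frac1{4\ell}\Big)\geq\frac m{4\ell+1}\geq\frac m{5\ell}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
We may assume that $G$ is infinite. Put $t:=\lceil60d\rceil$ and $k:=8At$, and suppose that $\dim H^d(G)>k$. Then $H^d(G)$ contains a $k$-dimensional space $K$ of functions vanishing at $p$. For large $\ell$, sum \eqref{lower1} over $t\ell\leq r<2t\ell$ and use Lemma \ref{exh}(iv) to obtain
$$\delta(2t\ell)-\delta(t\ell)\geq\frac1{5\ell}\Big(t\ell(k-3)-\frac{A(2t\ell)^2}{\ell}\Big)=\frac t5\Big(\frac k2-3\Big)\geq\frac{tk}{20}\geq3dk.$$
Taking $\ell$ to be successive powers of $2$ and adding, we get
$$\delta(2^jt)\geq3dkj-O(1)\qquad\text{as }j\to\infty.$$
Lemma \ref{upper} gives $\delta(2^jt)\leq(4\log2)dkj+O(1)$. This is a contradiction, since $4\log2<3$. Hence
$$\dim H^d(G)\leq8A\lceil60d\rceil\leq88000\cdot61\,d<10^7d.\qedhere$$
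\end{proof}

We close with a remark on the role of curvature.

\begin{remark}
Curvature was used only to bound the vertex degrees and in Lemmas \ref{GB}--\ref{vol}. Let $G$ be any semiplanar graph with bounded vertex and face degrees, such that $S(G)$ is a closed surface with finitely many points removed and $\sharp B_R^G(p)=O(R^2)$ for one vertex $p$. After changing the numerical constants, the same proof gives $\dim H^d(G)\leq C(G)d$ for all $d\geq1$.
\end{remark}

\begin{thebibliography}{00}

\bibitem{BBI} \textit{D. Burago, Yu. Burago} and \textit{S. Ivanov}, A course in metric geometry, Graduate Studies in Mathematics \textbf{33}, American Mathematical Society, Providence, RI, 2001.

\bibitem{CC} \textit{B. Chen} and \textit{G. Chen}, Gauss-Bonnet formula, finiteness condition, and characterizations of graphs embedded in surfaces, Graphs Combin. \textbf{24} (2008), 159--183.

\bibitem{CM2} \textit{T. H. Colding} and \textit{W. P. Minicozzi II}, Harmonic functions on manifolds, Ann. of Math. (2) \textbf{146} (1997), 725--747.

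\bibitem{CM3} \textit{T. H. Colding} and \textit{W. P. Minicozzi II}, Weyl type bounds for harmonic functions, Invent. Math. \textbf{131} (1998), 257--298.

\bibitem{CM4} \textit{T. H. Colding} and \textit{W. P. Minicozzi II}, Liouville theorems for harmonic sections and applications, Comm. Pure Appl. Math. \textbf{51} (1998), 113--138.

\bibitem{D1} \textit{T. Delmotte}, Harnack inequalities on graphs, S\'eminaire de Th\'eorie Spectrale et G\'eom\'etrie \textbf{16} (1997--1998), 217--228.

\bibitem{DM} \textit{M. DeVos} and \textit{B. Mohar}, An analogue of the Descartes-Euler formula for infinite graphs and Higuchi's conjecture, Trans. Amer. Math. Soc. \textbf{359} (2007), 3287--3300.

\bibitem{HH} \textit{Z. He} and \textit{B. Hua}, Harmonic functions of polynomial growth on infinite penny graphs, arXiv:2010.06207.

\bibitem{HJ} \textit{B. Hua} and \textit{J. Jost}, Geometric analysis aspects of infinite semiplanar graphs with nonnegative curvature II, Trans. Amer. Math. Soc. \textbf{367} (2015), 2509--2526; arXiv:1112.6282.

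\bibitem{HJL} \textit{B. Hua, J. Jost} and \textit{S. Liu}, Geometric analysis aspects of infinite semiplanar graphs with nonnegative curvature, J. Reine Angew. Math. \textbf{700} (2015), 1--36.

\bibitem{Kl} \textit{B. Kleiner}, A new proof of Gromov's theorem on groups of polynomial growth, J. Amer. Math. Soc. \textbf{23} (2010), 815--829.

\bibitem{L1} \textit{P. Li}, Harmonic sections of polynomial growth, Math. Res. Lett. \textbf{4} (1997), 35--44.

\bibitem{LW3} \textit{P. Li} and \textit{J. Wang}, Counting massive sets and dimensions of harmonic functions, J. Differential Geom. \textbf{53} (1999), 237--278.

\bibitem{LW2} \textit{P. Li} and \textit{J. Wang}, Counting dimensions of $L$-harmonic functions, Ann. of Math. (2) \textbf{152} (2000), 645--658.

\bibitem{Y1} \textit{S. T. Yau}, Harmonic functions on complete Riemannian manifolds, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

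\end{thebibliography}
\end{document}
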